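# Counting and Sampling Spanning Trees with Degree Constraint by Edge Flips

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finding a spanning tree of maximum degree at most $d$ is NP-hard, but both the search problem and the reconfiguration problem become tractable when the bound has a small additive slack. We prove an analogous statement for counting. For every edge-weighted graph and every $d$, a fully polynomial randomized algorithm returns a number that lies, up to a factor $1\pm\varepsilon$, between the total weight of the spanning trees of maximum degree at most $d$ and that of the spanning trees of maximum degree at most $d+O(\sqrt{\log d})$. With slack $O(\sqrt{\log n})$, we can also sample almost uniformly from an explicit family containing every tree that obeys the bound. There are two ingredients. The edge-flip Markov chain with a moderate convex degree penalty has spectral gap $\Omega(1/n)$ on every graph, and the rounding theorem of Singh and Lau has a version that controls entropy. Without slack, approximate counting and sampling are NP-hard, even when edge flips connect all feasible trees.

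## 1 Introduction

Combinatorial reconfiguration studies how the feasible solutions of a problem are linked by small changes. One of its motivations is sampling: if the changes connect all solutions, then a suitable random walk converges to the uniform distribution. This gives an algorithm only if the convergence is fast.

This paper concerns spanning trees. An *edge flip* exchanges one edge of a spanning tree for another so that the result is again a spanning tree. Bousquet, Ito, Kobayashi, Mizuta, Ouvrard, Suzuki, and Wasa [5] studied edge flips under degree and diameter constraints, and named Markov chain sampling as an application. They proved that reachability among spanning trees of maximum degree at most $d$ is PSPACE-complete for each $d\ge3$. They also proved that flips connect all these trees whenever the graph has a spanning tree of maximum degree at most $d-1$.

Additive slack plays the same role in optimization. Fürer and Raghavachari [10] find a tree of maximum degree at most $d+1$ whenever one of maximum degree at most $d$ exists. Goemans [11] (with $d+2$) and Singh and Lau [19] (with $d+1$) do so at no more than the optimal cost. We ask whether a small additive slack also suffices for counting and sampling.

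Let $\mathcal T$ be the set of spanning trees of a graph $G$, and let $\mathcal T_d$ consist of those of maximum degree at most $d$. For edge weights $w$, put $w(T)=\prod_{e\in T}w_e$ and $w(\mathcal F)=\sum_{T\in\mathcal F}w(T)$.

> **Counting Spanning Trees with Degree Slack $s$**
>
> **Input:** A connected graph $G$ on $n$ vertices, positive integer edge weights $w$ in binary, an integer $d\ge2$, and $\varepsilon\in(0,1)$.
>
> **Output:** A number $\widehat Z$ with $(1-\varepsilon)\,w(\mathcal T_d)\le \widehat Z\le(1+\varepsilon)\,w(\mathcal T_{d+s})$.

Without a degree bound, the matrix-tree theorem gives the exact count, and the flip chain has spectral gap at least $1/(n-1)$ [1]. With a degree bound, results are known for special graphs. Dyer, Frieze, and Jerrum [9] approximately count Hamiltonian paths in dense graphs, and Yuster [22] gives lower bounds on $|\mathcal T_d|$ for regular graphs. Common bases of two matroids can now be counted approximately [8, 17]. This covers degree bounds on an independent set of vertices, whereas bounds on all vertices include Hamiltonicity.

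In an arbitrary graph one can sample from a maximum-entropy distribution, as in [2], and apply Chernoff bounds. This gives slack $O(\sqrt{d\log n}+\log n)$. The method cannot avoid a dependence on $n$, since a uniform spanning tree of $K_n$ typically has maximum degree $\Theta(\log n/\log\log n)$.

### Our Results

Our main result solves the counting problem with a slack that does not depend on the graph. For each fixed $d$, the slack is a constant.

**Theorem 1.** *There is a function $s(d)=O(\sqrt{\log d})$ such that Counting Spanning Trees with Degree Slack $s(d)$ can be solved, with probability at least $3/4$, in time polynomial in the input size and $1/\varepsilon$.*

With a larger slack, we can count and sample the members of an explicit set of trees.

**Theorem 2.** *There is a randomized polynomial-time algorithm that, with probability at least $3/4$, either correctly reports $\mathcal T_d=\emptyset$ or outputs a polynomial-time membership test for a nonempty family*
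$$\mathcal T_d\subseteq\mathcal F\subseteq\mathcal T_{d+O(\sqrt{\log n})}$$
*with the following properties. The number $w(\mathcal F)$ has a fully polynomial randomized approximation scheme (FPRAS). The distribution on $\mathcal F$ proportional to $w$ can be sampled within total variation distance $\varepsilon$, in time polynomial in the input size and $\log(1/\varepsilon)$.*

Both algorithms use the *flip chain* of a distribution $\nu$ on $\mathcal T$. From a tree $T$, this chain deletes a uniformly random edge $e$. It then moves to a spanning tree containing $T-e$, chosen with probability proportional to $\nu$.

**Theorem 3.** *Let $w$ be positive real edge weights. For each vertex $v$, let $g_v$ be a positive function on $\{0,\dots,d_G(v)\}$ and let $r_v\le 1$ satisfy*
$$r_v\le \frac{g_v(j-1)\,g_v(j+1)}{g_v(j)^2}\le1\qquad(0<j<d_G(v)).$$
*Suppose that $\kappa:=\min_{uv\in E}(r_u+r_v-1)>0$. Then the flip chain of $\nu(T)\propto w(T)\prod_v g_v(d_T(v))$ has spectral gap at least $\kappa/(n-1)$.*

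The bound depends on neither the weights nor the degrees of $G$. For example, it applies to the factor $r^{\mathrm{ex}(T)}$ for every $r\in(1/2,1]$, where $\mathrm{ex}(T)=\sum_v(d_T(v)-d)_+$. The proof writes $w(T)$ as a squared determinant and works with alternating functions on all edge sets of size $n-1$.

A penalty discourages large degrees but does not forbid them. The next theorem passes from the penalty to a hard constraint. Put
$$\beta=\ln(10/9),\qquad \Psi(T)=\beta\sum_v\,(d_T(v)-d)_+^2,$$
and let $H$ denote Shannon entropy.

**Theorem 4.** *There is a function $s(d)=O(\sqrt{\log d})$ with the following property. Let $\mu$ be a distribution on $\mathcal T$ under which every vertex has expected degree at most $d+2$. Then some distribution $\mu^*$ on $\mathcal T_{d+s(d)}$ has the same edge marginals as $\mu$ and satisfies*
$$H(\mu^*)\ge H(\mu)-\mathbb E_\mu\Psi .$$

There is no further error term proportional to $n$. This is why Theorem 1 loses a factor $1\pm\varepsilon$ rather than $2^{O(n)}$. The proof compares two entropy functions on the spanning tree polytope and shows that a corrected version of their difference is minimized at a tree.

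Finally, some slack is necessary, and the constant $1/2$ above cannot be replaced by an arbitrarily small one. We use the convention $0^0=1$, so the case $r=0$ below is the problem of counting $\mathcal T_d$.

**Theorem 5.** *There is a constant $r_0>0$ such that the following holds for all fixed $d\ge3$ and $r\in[0,r_0]$. For some $c>0$, it is NP-hard to approximate $\sum_{T\in\mathcal T}r^{\mathrm{ex}(T)}$ within a factor $2^{cn}$, even if $G$ has maximum degree at most $d+2$ and a tree in $\mathcal T_{d-1}$ is given. Unless $\mathrm{NP}=\mathrm{RP}$, the uniform distribution on $\mathcal T_d$ cannot be sampled on these inputs within total variation distance $1/10$ in polynomial time.*

By [5], flips connect $\mathcal T_d$ in all these instances.

Several of our tools have predecessors. The proof of Theorem 3 follows the duality method for inequalities of Hörmander and Brascamp–Lieb type [12, 6]. Discrete Bochner identities, and their use with positive semidefinite interactions, appear in [4, 15]. Chafaï [7] and Suzuki [20] prove a Poincaré inequality for the Ginibre ensemble by multiplying the test function by a determinant.

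The closest algorithmic work is that of Chen and Liu [8]. They count common bases, and more generally treat products of two measures with nonnegative curvature, by softening a constraint, applying a Bochner method, and tuning external fields by stochastic coordinate descent. Sections 3 and 5 follow the same overall plan. Theorem 3, however, concerns the ordinary flip chain on a single tree, and we prove it directly. Moreover, in our setting the softened constraint cannot be made exact (Theorem 5), and Theorem 4 supplies the missing step. Theorem 4 is related in spirit to Bansal's combination of iterated and randomized rounding [3], which gives concentration bounds.

### Organization

Section 2 collects notation and known facts. Section 3 analyzes the flip chain, and Section 4 proves the rounding theorem. The counting and sampling algorithms are in Sections 5 and 6, and the hardness proof is in Section 7. Section 8 lists open questions.

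## 2 Preliminaries

The graph $G=(V,E)$ is simple and connected, and we may assume $2\le d\le n-1$. We identify a subgraph with its edge set. For $S\subseteq E$, let $\delta_S(v)$ be the set of edges of $S$ at $v$, and let $d_S(v)=|\delta_S(v)|$. For $x\in\mathbb R^E$, put $d_x(v)=\sum_{e\in\delta_G(v)}x_e$. We write $a_+=\max\{a,0\}$. Entropies use natural logarithms, and $H_2(p)=-p\ln p-(1-p)\ln(1-p)$.

The *spanning tree polytope* $P$ is the convex hull of the indicator vectors $\mathbf 1_T$ of spanning trees.

**Lemma 6** (Singh and Lau [19]). *Let $x\in P$ and $V'\subseteq V$, and let $b_v\ge d_x(v)$ be an integer for each $v\in V'$. Then $x$ is a convex combination of spanning trees $T$ with $d_T(v)\le b_v+1$ for all $v\in V'$.*

In [19] it is shown that, for each linear cost function, some such tree costs no more than $x$. The form above follows by separation.

We also need standard facts on exponential families; see [21, Section 3], and [18, Theorem 10.2] for continuity. The pseudoinverse of a matrix $C$ is denoted by $C^+$.

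**Lemma 7.** *Let $\mathcal S\subseteq\mathcal T$ and $c:\mathcal S\to\mathbb R$. For $x$ in the convex hull of $\mathcal S$, let $F(x)$ be the maximum of $H(\mu)+\mathbb E_\mu c$ over the distributions $\mu$ on $\mathcal S$ with edge marginals $x$. Then $F$ is continuous.*

*Suppose that $x$ lies in the relative interior of a face with direction space $U$. Then, for some vector $a$, the maximizer is proportional to $\exp(c(T)+a\cdot\mathbf 1_T)$ on the trees of $\mathcal S$ in that face. Its covariance matrix $C$ has range $U$. The restriction of $F$ to the face is smooth near $x$, and its second derivative in a direction $y\in U$ is $-y^{\top}C^+y$.*

## 3 Mixing of the Flip Chain (Proof of Theorem 3)

### 3.1 Two Variance Inequalities

We work slightly more generally, because we shall also need complements of trees. Let $(b_e)_{e\in E}$ be vectors spanning $\mathbb R^k$, where $k\ge1$, and put $\psi(e_1,\dots,e_k)=\det(b_{e_1},\dots,b_{e_k})$. Fix an order on $E$. An alternating function is evaluated on a set by listing the set in this order.

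Let $g_v$ and $\kappa$ be as in Theorem 3, and put $g(S)=\prod_vg_v(d_S(v))$ for *every* $S\subseteq E$. In this subsection, $\nu$ is the distribution on $k$-sets with $\nu(S)\propto g(S)\psi(S)^2$.

For a $k$-set $S$, distinct $e,e'\in S$, and $y\in\mathbb R^S$, define
$$\rho_S(e,e')=\frac{g(S)\,g(S-e-e')}{g(S-e)\,g(S-e')},\qquad Q_S(y)=\Big(\sum_{e\in S}y_e\Big)^2-\sum_{e\ne e'}\rho_S(e,e')\,y_ey_{e'},$$
where the last sum is over ordered pairs.

Put $\lambda_v(j)=1-g_v(j)g_v(j-2)/g_v(j-1)^2$ for $j\ge2$, and $\lambda_v(j)=0$ for $j\le1$. Thus $0\le\lambda_v(j)\le1-r_v$. For a given $S$, abbreviate $\lambda_v(d_S(v))$ to $\lambda_v$. Since $G$ is simple, $\rho_S(e,e')$ equals $1-\lambda_v$ if the two edges meet at $v$, and equals $1$ if they are disjoint. Hence
$$Q_S(y)=\sum_{v}\lambda_v\Big(\sum_{e\in\delta_S(v)}y_e\Big)^2+\sum_{e=uv\in S}(1-\lambda_u-\lambda_v)\,y_e^2\ \ge\ \kappa\sum_{e\in S}y_e^2. \tag{1}$$

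**Lemma 8.** *For every real function $f$ on $k$-sets, there are vectors $y(S)\in\mathbb R^S$ such that $\mathbb E_\nu Q_S(y(S))\le\operatorname{Var}_\nu f$ and*
$$\operatorname{Var}_\nu f=\mathbb E_\nu\sum_{e\in S}y_e(S)\,\big(f(S)-h(S-e)\big)$$
*for every function $h$ on $(k-1)$-sets.*

*Proof.* We may assume $\mathbb E_\nu f=0$, and we scale $g$ so that $\nu(S)=g(S)\psi(S)^2$. Let $\mathcal A_j$ be the space of alternating functions on $E^j$, with $\mathcal A_{-1}=\{0\}$. Give it the inner product
$$\langle\varphi,\varphi'\rangle=\sum_{|S|=j}g(S)\varphi(S)\varphi'(S).$$
Define $\iota_e:\mathcal A_j\to\mathcal A_{j-1}$ by $(\iota_e\varphi)(\sigma)=\varphi(e,\sigma)$. These maps anticommute.

Let $a^1,\dots,a^m$ be a Euclidean orthonormal basis of $N=\{a\in\mathbb R^E:\sum_ea_eb_e=0\}$. Put $\partial_i=\sum_ea^i_e\iota_e$, and let $L=\sum_i\partial_i^*\partial_i$ act on $\mathcal A_k$. We have $\partial_i\psi=0$ for all $i$. Conversely, an alternating $k$-linear form annihilated by all $\partial_i$ descends to the $k$-dimensional space $\mathbb R^E/N$, so it is a multiple of $\psi$. Thus $\ker L=\mathbb R\psi$. Since $\langle f\psi,\psi\rangle=0$, there is $\varphi\in\mathcal A_k$ with $L\varphi=f\psi$.

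Put $\Phi_e=\sum_ia^i_e\,\partial_i\varphi$ and $z_e=\iota_e^*\Phi_e$. Explicitly, $z_e$ vanishes on sets not containing $e$, and
$$z_e(e,\sigma)=\frac{g(\sigma)}{g(\sigma+e)}\,\Phi_e(\sigma)\qquad(e\notin\sigma). \tag{2}$$
We record three properties of these functions. First, by the definition of $L$,
$$f\psi=\sum_ez_e. \tag{3}$$
Second, for each $(k-1)$-set $\sigma$, equation (2) gives
$$\sum_{e\notin\sigma}g(\sigma+e)\,z_e(e,\sigma)\,\psi(e,\sigma)=g(\sigma)\sum_i(\partial_i\varphi)(\sigma)\,(\partial_i\psi)(\sigma)=0. \tag{4}$$
Third, anticommutation gives
$$\sum_{e,e'}\langle\iota_{e'}\Phi_e,\iota_e\Phi_{e'}\rangle=\sum_{i,j}\langle\partial_j\partial_i\varphi,\partial_i\partial_j\varphi\rangle=-\sum_{i,j}\|\partial_i\partial_j\varphi\|^2\le0 .$$
The terms with $e=e'$ on the left are nonnegative. A term with $e\ne e'$ is a sum over the $(k-2)$-sets $\tau$ avoiding $e$ and $e'$. Writing $S=\tau+e+e'$ and using (2), its summand is
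$$g(\tau)\,\Phi_e(e',\tau)\,\Phi_{e'}(e,\tau)=-g(S)\,\rho_S(e,e')\,z_e(S)\,z_{e'}(S).$$
The minus sign comes from exchanging $e$ and $e'$. Therefore
$$\sum_Sg(S)\sum_{e\ne e'}\rho_S(e,e')z_e(S)z_{e'}(S)\ge0.$$
Together with (3), this yields
$$\sum_{|S|=k}g(S)\,Q_S\big((z_e(S))_{e\in S}\big)\le\|f\psi\|^2=\operatorname{Var}_\nu f. \tag{5}$$

Set $y_e(S)=z_e(S)/\psi(S)$ when $\psi(S)\neq0$, and $y(S)=0$ otherwise. By (1), the sets with $\psi(S)=0$ contribute nonnegatively to (5). Dropping them proves the first assertion.

By (3), we have $\operatorname{Var}_\nu f=\mathbb E_\nu\sum_{e\in S}y_e(S)f(S)$. By (4), we have $\mathbb E_\nu\sum_{e\in S}y_e(S)h(S-e)=0$. This proves the second assertion. ∎

**Lemma 9.**

*(a) For all $f$ and $h$, we have $\operatorname{Var}_\nu f\le\kappa^{-1}\,\mathbb E_\nu\sum_{e\in S}(f(S)-h(S-e))^2$.*

*(b) If $\lambda_v(j)>0$, then $\nu(d_S(v)<j)\,\nu(d_S(v)\ge j)\le\nu(d_S(v)=j)/\lambda_v(j)$.*

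*Proof.* Part (a) follows from Lemma 8, inequality (1), and the Cauchy–Schwarz inequality.

For (b), let both $f$ and $h$ indicate that $v$ has degree at least $j$. Let $I$ be the indicator of $d_S(v)=j$. Lemma 8 gives $\operatorname{Var}_\nu f=\mathbb E_\nu[I\sum_{e\in\delta_S(v)}y_e(S)]$. By Cauchy–Schwarz and the identity in (1),
$$(\operatorname{Var}_\nu f)^2\le \mathbb E_\nu I\cdot\frac{\mathbb E_\nu Q_S(y(S))}{\lambda_v(j)}\le \mathbb E_\nu I\cdot\frac{\operatorname{Var}_\nu f}{\lambda_v(j)}.\qquad∎$$

### 3.2 Consequences for Spanning Trees

*Proof of Theorem 3.* Take a signed incidence matrix of $G$ and delete one row. Let $b_e$ be $\sqrt{w_e}$ times the column of $e$. Then $\psi(S)^2$ equals $w(S)$ if $S$ is a spanning tree, and $0$ otherwise.

Let $h(\sigma)=\mathbb E_\nu[f(T)\mid\sigma\subseteq T]$ whenever $\sigma$ is contained in a spanning tree. The Dirichlet form of the flip chain is
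$$\frac1{n-1}\,\mathbb E_\nu\sum_{e\in T}(f(T)-h(T-e))^2.$$
By Lemma 9(a), this is at least $\frac{\kappa}{n-1}\operatorname{Var}_\nu f$. ∎

**Corollary 10.** *Suppose that $w$ and the $g_v$ are rational and that $\kappa$ is at least a fixed positive constant. Then $\nu$ can be sampled within total variation distance $\varepsilon$ in time polynomial in the input size and $\log(1/\varepsilon)$, and $\sum_Tw(T)g(T)$ has an FPRAS.*

*Proof.* The chain is reversible. It is positive semidefinite because its insertion step is the adjoint of its deletion step. Hence $\lceil\frac{n-1}\kappa\ln\frac1{\varepsilon\nu(T_0)}\rceil$ steps suffice from any tree $T_0$ [16, Chapter 12].

For counting we use the product estimator [13]. Put
$$Z^{(i)}=\sum_Tw(T)g(T)(1+1/n)^{-i|T\setminus T_0|}.$$
The ratio $Z^{(i+1)}/Z^{(i)}$ is the mean of a variable with values in $[1/3,1]$, under a distribution that differs from $\nu$ only in its edge weights. It can therefore be estimated by sampling. For a polynomially bounded $i$, the number $Z^{(i)}$ is within a factor $1+\varepsilon/3$ of $w(T_0)g(T_0)$. Multiplying the estimated ratios gives an estimate of $Z^{(0)}$. ∎

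The factor $e^{-\Psi}$ corresponds to $g_v(j)=q^{(j-d)_+^2}$ with $q=9/10$. For this choice we can take $r_v=0.81$ and $\kappa=0.62$.

**Lemma 11.** *Let $\nu(T)\propto w(T)e^{-\Psi(T)}$ on the trees in a face of $P$, where $w$ is positive. If $\nu$ has edge marginals $x$ and covariance matrix $C$, then $C\preceq7\operatorname{diag}(x_e(1-x_e))$.*

*Proof.* A face is the set of maximizers of a linear function $a$. The distribution on it is the limit, as $\tau\to\infty$, of the distributions on all of $\mathcal T$ with weights $w_ee^{\tau a_e}$. So we may assume that the face is $P$. We may also assume that $G$ is not a tree.

Let $f(S)=\sum_{e\in S}c_e$. Lemma 9(a), with $h$ given by the same formula, yields $\operatorname{Var}f\le\kappa^{-1}\sum_ec_e^2x_e$.

The complements of spanning trees are the column bases of a signed fundamental cycle matrix, which is totally unimodular. Scale its columns by $w_e^{-1/2}$, and replace $g_v(j)$ by $g_v(d_G(v)-j)$. This puts the distribution of $E\setminus T$ in the form of Section 3.1, with the same $\kappa$. Hence also $\operatorname{Var}f\le\kappa^{-1}\sum_ec_e^2(1-x_e)$.

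Split $f$ into two sums according to whether $x_e\le1/2$, and apply the better bound to each. We obtain
$$\operatorname{Var}f\le\frac2\kappa\sum_ec_e^2\min\{x_e,1-x_e\}\le\frac4\kappa\sum_ec_e^2x_e(1-x_e),$$
and $4/\kappa<7$. ∎

## 4 Rounding with Entropy (Proof of Theorem 4)

### 4.1 A Lemma on Correlation Matrices

Iterative rounding makes progress when fractional variables outnumber tight constraints. The next lemma takes the place of this dimension count.

**Lemma 12.** *Let $C$ and $C_*$ be positive semidefinite matrices with unit diagonal and the same range $U$, and suppose that $C\preceq7I$. Let $U_0\subseteq U$ be a subspace of codimension at most $b$, and let $\omega_e\in[0,2]$ for each index $e$. If*
$$y^\top C^+y\ge y^\top C_*^+y+\sum_e\omega_ey_e^2\qquad\text{for all }y\in U_0,$$
*then $\sum_e\omega_e\le21b$.*

*Proof.* Choose a basis $(y^i)$ of $U$ that is orthonormal for the form $C^+$ and whose first $m$ vectors span $U_0$. Then $C=\sum_iy^i(y^i)^\top$. Put $C_0=\sum_{i\le m}y^i(y^i)^\top$ and $\alpha_e=(C_0)_{ee}$. The matrix $C-C_0$ has rank at most $b$ and lies between $0$ and $7I$. Taking its trace gives $\sum_e(1-\alpha_e)\le7b$.

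Fix $e$, and let $y=\sum_{i\le m}y^i_e\,y^i\in U_0$. Then $y_e=\alpha_e$ and $y^\top C^+y=\alpha_e$. By Cauchy–Schwarz, $y_e^2\le(C_*)_{ee}\,y^\top C_*^+y=y^\top C_*^+y$. The hypothesis now gives $\alpha_e\ge(1+\omega_e)\alpha_e^2$. Therefore
$$1-\alpha_e\ge\frac{\omega_e}{1+\omega_e}\ge\frac{\omega_e}3.$$
Summing over $e$ completes the proof. ∎

### 4.2 The Domain and the Potential

Let $t$ be the least positive integer with
$$4\beta t^2\ge21\big(5+\ln(d+2t+22)\big).$$
Then $t=O(\sqrt{\log d})$. Put $s(d)=2t+21$ and $D=d+s(d)$.

For $x\in P$, call a vertex $v$ *constrained* if more than $D$ edges at $v$ have $x_e>0$. Define
$$X=\{x\in P:\ d_x(v)\le d+2t\text{ for every constrained vertex }v\}.$$
A vertex that is constrained at $x$ is constrained at all nearby points. Hence $X$ is closed, and so it is compact. Every $x\in X$ satisfies $d_x(v)\le D$ for all $v$. Let $P^*$ be the convex hull of $\mathcal T_D$.

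**Lemma 13.** *Let $x\in X$, and let $P_x$ be the minimal face of $P$ containing $x$. Then a relative neighborhood of $x$ in $P_x$ is contained in $P^*$.*

*Proof.* A point $x'\in P_x$ close to $x$ has the same support as $x$, and it satisfies $d_{x'}(v)\le d+2t+1$ at each constrained vertex. By Lemma 6, it is a convex combination of trees that have degree at most $d+2t+2$ at these vertices. The trees lie in the support of $x'$, so they have degree at most $D$ at all other vertices. ∎

For $x\in X$, let $m_v(x)$ be the number of edges at $v$ with $0<x_e<1$, and put $H_v(x)=\sum_{e\in\delta_G(v)}H_2(x_e)$. We have $H_2(p)\le\min\{1,2\sqrt p\}$, so Cauchy–Schwarz gives
$$H_v(x)\le\min\{m_v(x),\,2\sqrt{m_v(x)D}\}. \tag{6}$$
Define $\phi_v(x)=0$ if $m_v(x)=0$, and otherwise
$$\phi_v(x)=21\Bigg(\frac{H_v(x)}{m_v(x)}+\sum_{j=1}^{m_v(x)-1}\frac{\min\{j,2\sqrt{jD}\}}{j(j+1)}\Bigg).$$

**Lemma 14.** *The function $\phi_v$ is lower semicontinuous on $X$, and $0\le\phi_v\le4\beta t^2$.*

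*Proof.* The first term in the parentheses is at most $1$. The terms with $j\le D$ sum to at most $\ln(D+1)$. Those with $j>D$ sum to at most $2\sqrt D\sum_{j>D}j^{-3/2}\le4$. The upper bound follows from the choice of $t$.

For semicontinuity, let $x^i\to x$ in $X$. Passing to a subsequence, we may assume that $m_v(x^i)$ is a constant $m'$. Then $m'\ge m:=m_v(x)$. There is nothing to prove if $m=0$. Otherwise, (6) gives
$$\lim_i\phi_v(x^i)-\phi_v(x)=21\sum_{j=m}^{m'-1}\frac{\min\{j,2\sqrt{jD}\}-H_v(x)}{j(j+1)}\ge0.\qquad∎$$

Our correction term is
$$u_v(x)=\max\big\{0,\ 4\beta t\,(d_x(v)-d-t)-\phi_v(x)\big\}.$$
By Lemma 14 it is upper semicontinuous. Moreover, if $d_x(v)=d+2t$, then the maximum is attained by its second argument.

### 4.3 The Minimum Is Attained at a Tree

Let $F(x)$ be the maximum of $H(\mu)-\mathbb E_\mu\Psi$ over the distributions on $\mathcal T$ with marginals $x$. Let $F^*(x)$ be the maximum of $H(\mu)$ over the distributions on $\mathcal T_D$ with marginals $x$. By Lemma 13, both functions are defined on $X$. The marginal vector in Theorem 4 belongs to $X$, so it suffices to prove that $F^*\ge F$ on $X$.

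Fix $0<\epsilon\le1/11$, and define
$$\Theta(x)=F^*(x)-F(x)-\sum_vu_v(x)+\epsilon\sum_eH_2(x_e).$$
This function is lower semicontinuous, so it has a minimizer on $X$.

**Lemma 15.** *Every minimizer $x$ of $\Theta$ on $X$ is the indicator vector of a tree.*

*Proof.* Suppose that $E'=\{e:0<x_e<1\}$ is nonempty. Let $U\subseteq\mathbb R^{E'}$ be the direction space of $P_x$. By Lemma 13, the face $P^*\cap P_x$ of $P^*$ also has direction space $U$, and it contains $x$ in its relative interior.

Let $C$ and $C_*$ be the covariance matrices, indexed by $E'$, of the distributions attaining $F(x)$ and $F^*(x)$. By Lemma 7, both have range $U$. Both have diagonal entries $x_e(1-x_e)$, and Lemma 11 applies to $C$.

Let $B$ be the set of constrained vertices with $d_x(v)=d+2t$. Such a vertex has more than $d+2t+21$ incident edges in the support of $x$, and at most $d+2t$ of them have value $1$. Hence $m_v(x)\ge22$ for $v\in B$. Put
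$$U_0=\{y\in U:\ d_y(v)=0\text{ for all }v\in B\},\qquad \omega_e=\epsilon+\sum_{v\in B\cap e}\frac{21}{m_v(x)}\quad(e\in E').$$
Then $U_0$ has codimension at most $|B|$ in $U$, and $\omega_e\le2$.

Let $y\in U_0$. For small $\tau$, the points $x\pm\tau y$ belong to $X$ and have the same fractional edges as $x$. For a function $f$, write $\Delta f=f(x+\tau y)+f(x-\tau y)-2f(x)$. Each $\phi_v$ is concave along this segment, so $u_v$ is convex there and $\Delta u_v\ge0$.

For $v\in B$, the function $u_v$ equals the second argument of its maximum at $x$, and it dominates that argument elsewhere. Since $H_2''(p)=-1/(p(1-p))$, we get
$$\Delta u_v\ge-\Delta\phi_v=\tau^2\,\frac{21}{m_v(x)}\sum_{e\in\delta_{E'}(v)}\frac{y_e^2}{x_e(1-x_e)}+o(\tau^2)\qquad(v\in B).$$
Minimality of $x$ gives $\Delta\Theta\ge0$. Divide by $\tau^2$, let $\tau\to0$, and apply Lemma 7. The result is
$$y^\top C^+y\ge y^\top C_*^+y+\sum_{e\in E'}\frac{\omega_e\,y_e^2}{x_e(1-x_e)}.$$

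Now divide coordinate $e$ by $\sqrt{x_e(1-x_e)}$. This turns $C$ and $C_*$ into matrices with unit diagonal, and it preserves the values of their inverse forms on their common range. Lemma 12 gives $\sum_e\omega_e\le21|B|$. But by definition $\sum_e\omega_e=21|B|+\epsilon|E'|$, a contradiction. ∎

*Proof of Theorem 4.* At a point $x=\mathbf 1_T$ of $X$, we have $F^*(x)=0$, $F(x)=-\Psi(T)$, and $\phi_v(x)=0$. Every real $a$ satisfies $\max\{0,4t(a-t)\}\le a_+^2$. Hence $\sum_vu_v(x)\le\Psi(T)$, and so $\Theta(x)\ge0$.

By Lemma 15, it follows that $\Theta\ge0$ on all of $X$. Since $u_v\ge0$, this gives $F^*\ge F-\epsilon|E|$. Letting $\epsilon\to0$ completes the proof. ∎

## 5 Counting (Proof of Theorem 1)

To apply Theorem 4, we need the expected degrees to be small. We arrange this with vertex multipliers. Put $\theta=1+1/(8n^2)$, $\eta=\ln\theta$, and $\xi_v(T)=d_T(v)-d$. For $\ell\in\mathbb Z_{\ge0}^V$, define
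$$\gamma_\ell(T)=e^{-\Psi(T)}\prod_v\theta^{-\ell_v\xi_v(T)},\qquad Z_\ell=\sum_Tw(T)\gamma_\ell(T),\qquad\nu_\ell(T)=\frac{w(T)\gamma_\ell(T)}{Z_\ell}.$$
The multipliers do not change the ratios in Theorem 3, so Corollary 10 applies to $\nu_\ell$. Since $\gamma_\ell\ge1$ on $\mathcal T_d$, we have
$$w(\mathcal T_d)\le Z_\ell. \tag{7}$$

Call $\ell$ *balanced* if $\mathbb E_{\nu_\ell}\xi_v\le7/4$ for every $v$, and $\mathbb E_{\nu_\ell}\xi_v\ge1/4$ whenever $\ell_v>0$. Let $W=\max_ew_e$ and $R=\lceil8n\ln(nW)/\eta\rceil+1$.

> **Algorithm 1: Finding balanced multipliers**
>
> 1. Set $\ell=0$.
> 2. Repeat the following $R$ times.
>    - Using the flip chain, compute estimates $\widehat\xi_v$ of $\mathbb E_{\nu_\ell}\xi_v$ with additive error at most $1/4$.
>    - If some $v$ has $\widehat\xi_v>3/2$, increase $\ell_v$ by $1$ for one such $v$.
>    - Otherwise, if some $v$ has $\ell_v>0$ and $\widehat\xi_v<1/2$, decrease $\ell_v$ by $1$ for one such $v$.
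>    - Otherwise, return $\ell$.
> 3. Report that $\mathcal T_d=\emptyset$.

**Lemma 16.** *Algorithm 1 runs in polynomial time. With probability at least $9/10$, it returns a balanced vector or correctly reports that $\mathcal T_d=\emptyset$.*

*Proof.* The number $R$ is polynomially bounded, and $\sum_v\ell_v\le R$ throughout. All weights therefore have polynomial bit length. Since $|\xi_v|\le n$, polynomially many samples make all estimates accurate with probability at least $9/10$. Assume that they are accurate. Then any returned vector is balanced.

Consider $\Gamma(\ell)=\ln Z_\ell+\eta\sum_v\ell_v$. An update changes $\Gamma$ by $\ln\mathbb E_{\nu_\ell}e^{-\eta Y}$, where $Y=\xi_v-1$ for an increase and $Y=1-\xi_v$ for a decrease. In both cases $\mathbb EY\ge1/4$ and $|Y|\le n$. We have $e^{-a}\le1-a+a^2$ for $|a|\le1$, so the change is at most
$$-\eta/4+\eta^2n^2\le-\eta/8.$$
Initially $\Gamma\le n\ln(nW)$. If $\mathcal T_d\ne\emptyset$, then (7) shows that $\Gamma\ge0$ throughout. In that case $R$ updates cannot occur. ∎

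**Lemma 17.** *If $\ell$ is balanced, then $Z_\ell\le w(\mathcal T_{d+s(d)})$.*

*Proof.* Write $\nu=\nu_\ell$. Each term $\ell_v\,\mathbb E_\nu\xi_v$ is nonnegative, so
$$\ln Z_\ell=H(\nu)+\mathbb E_\nu\ln w(T)-\mathbb E_\nu\Psi-\eta\sum_v\ell_v\,\mathbb E_\nu\xi_v\le H(\nu)-\mathbb E_\nu\Psi+\mathbb E_\nu\ln w(T).$$
Apply Theorem 4 to $\nu$ to obtain $\mu^*$. The mean of $\ln w(T)$ depends only on the edge marginals. Therefore
$$\ln Z_\ell\le H(\mu^*)+\mathbb E_{\mu^*}\ln w(T)\le\ln w(\mathcal T_{d+s(d)}),$$
where the last step is Jensen's inequality. ∎

*Proof of Theorem 1.* Run Algorithm 1. If it reports $\mathcal T_d=\emptyset$, output $0$. Otherwise, use Corollary 10 to output a $(1\pm\varepsilon)$-approximation of $Z_\ell$, with failure probability at most $1/10$. The output is correct by (7) and Lemma 17. ∎

## 6 Sampling (Proof of Theorem 2)

We again run Algorithm 1, and assume that it returns a balanced vector $\ell$. We omit the subscript $\ell$. The first step is to show that the degrees have Gaussian upper tails on a scale independent of $d$. Recall that $q=9/10$.

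**Lemma 18.** *For every vertex $v$ and every integer $j\ge1$, we have $\nu(\xi_v\ge2+2j)\le800\,n\,q^{j^2/2}$.*

*Proof.* Put $p_k=\nu(\xi_v=k)$ and $\pi=\nu(\xi_v\ge2+2j)$. We may assume $\pi>0$. From $\mathbb E\xi_v\le7/4$ and $\xi_v\ge2-n$, we get $\nu(\xi_v\le1)\ge1/(4n)$. For $k\ge2$ we have $\lambda_v(d+k)\ge1/10$, so Lemma 9(b) gives $\nu(\xi_v\ge k)\le40n\,p_k$. In particular,
$$\pi^2\le(40n)^2\,p_2\,p_{2+2j}. \tag{8}$$

Next, halve the quadratic penalty at $v$ and add a factor $\zeta^{\xi_v}$ with $\zeta>0$. The new distribution still satisfies the hypotheses of Theorem 3, now with $\lambda_v(d+k)=1/10$ for $k\ge2$. Its degree probabilities satisfy $p'_k\propto p_k\,q^{-k^2/2}\zeta^k$ for $k\ge0$. Choose $\zeta$ so that $p'_2=p'_{2+2j}$.

Apply Lemma 9(b) to the new distribution at degree $d+2+j$. Both probabilities on its left side are at least $p'_2$, and one of them is at least $1/2$. Hence $p'_2\le20p'_{2+j}$, and so $p'_2\,p'_{2+2j}\le400(p'_{2+j})^2$. In terms of $p$, this reads
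$$p_2\,p_{2+2j}\le400\,q^{j^2}p_{2+j}^2\le400\,q^{j^2}.$$
Combining this with (8) proves the lemma. ∎

*Proof of Theorem 2.* By Lemma 18 and a union bound, we can fix $s=O(\sqrt{\log n})$ so that $\mathcal G=\mathcal T_{d+s}$ satisfies $\nu(\mathcal G)\ge1-1/(4n)$.

Put $Y(T)=-\log_2\gamma(T)$. Then $Y\le M$ for the polynomially bounded integer $M=n^3+n\sum_v\ell_v$. For $0\le i\le M$, define
$$\mathcal F_i=\{T\in\mathcal G:\ Y(T)\le i\}.$$
Each $\mathcal F_i$ contains $\mathcal T_d$. Since $\gamma(T)$ is rational, membership in $\mathcal F_i$ can be tested exactly in polynomial time.

Draw $T$ from $\nu$. Reject it if $T\notin\mathcal F_i$, and otherwise accept it with probability $2^{-i}/\gamma(T)$. An accepted tree is distributed on $\mathcal F_i$ in proportion to $w$. The acceptance probability is
$$\alpha_i=2^{-i}\,w(\mathcal F_i)/Z. \tag{9}$$

We claim that some $\alpha_i$ is at least $\alpha:=1/(4(M+1)^2)$. If $\ell_v>0$, then
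$$\mathbb E[\xi_v\mathbf 1_{\mathcal G}]\ge\frac14-n\cdot\frac1{4n}=0.$$
It follows that $\mathbb E[Y\mathbf 1_{\mathcal G}]\ge0$. Let $p=\nu(\mathcal G\cap\{Y>-1\})$. Then $0\le Mp-(\nu(\mathcal G)-p)$, so $p\ge1/(2(M+1))$. Thus, for some $i$, the event $\mathcal G\cap\{i-1<Y\le i\}$ has probability at least $2\alpha$. Each tree in this event is accepted with probability at least $1/2$, which proves the claim.

Estimate every $\alpha_i$ within additive error $\alpha/4$, with total failure probability at most $1/10$. Choose the index $i$ with the largest estimate, and output $\mathcal F=\mathcal F_i$. Then $\alpha_i\ge\alpha/2$.

To sample, make $O(\alpha^{-1}\log(2/\varepsilon))$ trials, drawing from $\nu$ with sufficient accuracy by Corollary 10, and return the first accepted tree. To count, estimate $\alpha_i$ by sampling and $Z$ by Corollary 10, and use (9). ∎

## 7 Hardness without Slack (Proof of Theorem 5)

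A *linear forest* is a forest whose components are paths. For a graph $J$ on $k$ vertices, let $p(J)$ be the least number of components of a spanning linear forest.

Karpinski and Schmied [14] proved that the traveling salesman problem with distances one and two is NP-hard to approximate within any factor below $673/672$, even when the graph $J$ of unit distances has maximum degree three. The optimal tour length differs from $k+p(J)$ by at most one. Hence there is a constant $\epsilon_0>0$ such that approximating $p(J)$ within additive error $\epsilon_0k$ is NP-hard for graphs of maximum degree three.

**Reduction.** Let $J$ be such a graph, and put $p=p(J)$. Set $M=2^{\lceil12/\epsilon_0\rceil}$ and $r_0=1/M$.

First we build a graph $J'$. Replace each vertex $v$ by a path $v_0v_1v_2v_3$, whose edges we call *gadget edges*. Replace each edge $uv$ by the two edges $u_3v_0$ and $v_3u_0$. The graph $J'$ has $4k$ vertices and at most $6k$ edges.

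List the edges of the forms $v_0v_1$ and $v_2v_3$ as $a_1b_1,\dots,a_{2k}b_{2k}$. They form a perfect matching of $J'$. Join $b_i$ to $a_{i+1}$, with indices modulo $2k$, by a new path $R_i$ with $M+2$ edges. These paths and the matching form a Hamiltonian cycle.

Finally, attach $d-3$ pendant vertices to each vertex of $J'$. The resulting graph $G$ has $O(k)$ vertices and maximum degree at most $d+2$. Deleting one edge of the cycle and adding the pendant edges gives a tree in $\mathcal T_{d-1}$.

**Correctness.** We first check that the passage from $J$ to $J'$ preserves the optimum.

**Lemma 19.** *We have $p(J')=p$, and some optimal linear forest of $J'$ contains every gadget edge.*

*Proof.* Take an optimal linear forest with as many gadget edges as possible, and suppose that a gadget edge is missing. Adding it creates at most one cycle and at most one vertex of degree three. By optimality, it creates at least one of the two.

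If there is a vertex of degree three, then its other two edges are not gadget edges. Delete one of them, choosing the one on the cycle if there is a cycle. If there is only a cycle, delete a non-gadget edge of it. In both cases we obtain an optimal linear forest with more gadget edges, a contradiction.

The linear forests of $J'$ that contain all gadget edges correspond to spanning linear forests of $J$ with oriented components. This correspondence preserves the number of components. ∎

A spanning tree $T$ of $G$ omits at most one edge of each $R_i$. Call $R_i$ *free* if $T$ omits one of its $M$ inner edges. Let $j(T)$ be the number of paths $R_i$ that are not free.

**Lemma 20.** *Every spanning tree $T$ of $G$ satisfies $j(T)+\mathrm{ex}(T)\ge p-1$.*

*Proof.* Suppose that $j_1$ of the paths lie entirely in $T$ and that $j_2$ of them miss an end edge. Then $j(T)=j_1+j_2$. Counting edges shows that $T\cap J'$ has $4k-1-j_1$ edges.

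Each vertex of $J'$ is incident with $d-3$ pendant edges and with exactly one end edge of a path $R_i$. Hence
$$\sum_{v\in V(J')}(d_{T\cap J'}(v)-2)_+\le\mathrm{ex}(T)+j_2.$$
We can therefore turn $T\cap J'$ into a linear forest by deleting at most $\mathrm{ex}(T)+j_2$ edges. By Lemma 19, this gives $4k-1-j(T)-\mathrm{ex}(T)\le4k-p$. ∎

*Proof of Theorem 5.* Let $Z=\sum_Tr^{\mathrm{ex}(T)}$. Classify the trees by $T\cap J'$ and by the state of each $R_i$: free, complete, missing its first edge, or missing its last edge. There are at most $2^{6k}4^{2k}=2^{10k}$ classes. A nonempty class contains $M^{2k-j}$ trees, all with the same values of $j$ and $\mathrm{ex}$. Since $r\le1/M$, Lemma 20 bounds its contribution to $Z$ by $M^{2k-p+1}$.

Conversely, take the forest of Lemma 19. It contains the perfect matching, so the paths $R_i$ connect its components. Keep $p-1$ of these paths complete so as to connect the components, make the others free in any way, and add the pendant edges. This gives $M^{2k-p+1}$ trees in $\mathcal T_d$. Therefore
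$$M^{2k-p+1}\le Z\le2^{10k}M^{2k-p+1}.$$
An approximation of $Z$ within a factor $2^k$ thus determines $p$ within $11k/\log_2M\le\epsilon_0k$. Since $n=O(k)$, the first assertion follows.

For the second assertion, every $T\in\mathcal T_d$ has $j(T)+1\ge p$. By the same classification, the fraction of these trees with $j(T)+1>p+\epsilon_0k$ is at most $2^{10k}M^{-\epsilon_0k}\le1/4$. A sampler with error $1/10$ would therefore approximate $p$ within $\epsilon_0k$ with probability at least $0.65$. This would give $\mathrm{NP}\subseteq\mathrm{BPP}$, and hence $\mathrm{NP}=\mathrm{RP}$. ∎

## 8 Concluding Remarks

Connectivity under flips does not make bounded-degree spanning trees easy to count or sample. A small additive relaxation of the bound does, in every graph. The optimal size of this relaxation remains open.

We do not know whether Theorem 1 holds with an absolute constant as the slack, or even with slack one as in [10, 19]. The factor $\sqrt{\log d}$ comes only from the harmonic sum in Lemma 14. We also do not know whether the slack in Theorem 2 can be made independent of $n$.

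For the weight $r^{\mathrm{ex}(T)}$ with fixed $d\ge3$, the flip chain mixes rapidly when $1/2<r\le1$, and approximate counting is NP-hard when $r\le r_0$. We have not located the transition between these two regimes.
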